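\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Rnum{{\mathbb R}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\Eop{{\mathcal E}}
\def\Dop{{\mathcal D}}
\def\Dz{{\tilde D}}
\def\gr{\operatorname{gr}}
\def\spn{\operatorname{span}}

\begin{document}

\title{Classification of the integrable equations\\ in a general family of multi-peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The family of multi-peakon equations introduced by Anco and Recio involves two arbitrary functions of the wave amplitude and its gradient. All equations in this family that are integrable, in the sense of having local symmetries of arbitrarily high order, are determined. Apart from linear equations, they are the Degasperis-Procesi equation, the Novikov equation, and the linear combinations of the Camassa-Holm and FORQ/modified Camassa-Holm equations. The two functions are only assumed to be smooth, and the symmetries can be any smooth functions of the amplitude and its spatial derivatives. A single symmetry of order at least six is shown to be enough to put an equation on this list. The classification is also extended to symmetries that are local only in the momentum variable.
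\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear dispersive equations with peaked solitary waves (peakons) have the form
\begin{equation}\label{fg}
m_t+f(u,u_x)m+(g(u,u_x)m)_x=0,\qquad m=u-u_{xx}.
\end{equation}
Four of them are well known to be integrable. The first was the Camassa-Holm (CH) equation \cite{CH}, given by $f=u_x$, $g=u$. It was followed by the FORQ/modified Camassa-Holm (mCH) equation \cite{Fok,Fuc,OR,Qia}, with $f=0$, $g=u^2-u_x^2$; the Degasperis-Procesi (DP) equation \cite{DP,DHH}, with $f=2u_x$, $g=u$; and the Novikov equation \cite{Nov,HW08}, with $f=uu_x$, $g=u^2$. Linear combinations of the CH and mCH equations are integrable as well \cite{Fok,Fuc,XQL}.

Anco and Recio \cite{AR} introduced the \emph{$fg$-family} \eqref{fg} and showed that it has $N$-peakon weak solutions for all $N$ and all non-singular $f,g$. Multi-peakons therefore give no evidence of integrability. They posed the problem of finding new integrable equations in the family, and they recorded the belief that the power-law subfamilies of Refs.~\cite{ASF,HM} contain none besides the four above.

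Earlier classifications start from an ansatz with finitely many coefficients. Mikhailov and Novikov \cite{MN} proved that CH and DP are the only integrable members of the $b$-family, which was also studied through prolongation algebras in Ref.~\cite{HW03}. The closest work is that of Novikov \cite{Nov}, who classified equations $u_t-u_{txx}=F$ with a hierarchy of quasi-local symmetries when $F$ is a homogeneous quadratic or cubic differential polynomial of a prescribed form. Two-component deformations of the CH equation with local symmetries have recently been classified in Ref.~\cite{HNS}. These results do not cover scalar nonlinearities of higher degree, of mixed degree, or of non-polynomial type.

In the present paper we solve the problem for arbitrary smooth $f$ and $g$, taking integrability to mean the existence of local symmetries of arbitrarily high order. The main result, Theorem~\ref{thm:main}, is that an equation \eqref{fg} with even one local symmetry of order at least six appears in Table~\ref{table}. So one such symmetry implies infinitely many, a property known for homogeneous scalar evolution equations \cite{SW}.

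\begin{table}[htb]
\centering
\caption{Integrable equations in the $fg$-family ($\alpha,\beta,\gamma$ are constants)}
\label{table}
\begin{tabular}{cc|c}
\hline
$f(u,u_x)$ & $g(u,u_x)$ & Name\\
\hline\hline
$\alpha$ & $\gamma$ & linear\\
$\alpha u_x$ & $\alpha u+\beta(u^2-u_x^2)+\gamma$ & CH--mCH\\
$2\alpha u_x$ & $\alpha u+\gamma$ & Degasperis-Procesi\\
$\alpha uu_x$ & $\alpha u^2+\gamma$ & Novikov\\
\hline
\end{tabular}
\end{table}

The difficulty is that the functions $f,g$, the order of the symmetry, and the orders of the unknowns in the integrability conditions are all unrestricted. After the set-up in section~\ref{sec:symm}, we show in section~\ref{sec:poly} that a higher symmetry forces $f$ and $g$ to be polynomials. In section~\ref{sec:rank} we show that the same symmetry is admitted by an auxiliary equation with at most cubic nonlinearity, and we use this equation to bound the unknown orders. What remains is a short computation, given in section~\ref{sec:class}. No computer algebra is needed. Symmetries that are local only in $m$ are treated in section~\ref{sec:quasi}, and section~\ref{sec:concl} has some concluding remarks.

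We use formal symmetries as in Ref.~\cite{MSS}, and the reciprocal transformation familiar from Refs.~\cite{Fuc,DHH,HW08}. The use of characteristic vector fields, with descent on the order of their invariants, is modelled on the theory of hyperbolic equations \cite{ZSh,ZSo}.

\section{Higher symmetries}\label{sec:symm}

\subsection{Main result}

Let $D$ be the total $x$-derivative, and put $\Delta=1-D^2$, $p=u_x$, $m_j=D^jm$. We use $u,p,m,m_1,\ldots$ as jet coordinates. Let $\A_k$ be the smooth functions of $u,p,m,\ldots,m_k$, and let $\F_k$ consist of those that do not depend on $u,p$. Their unions over $k$ are $\A$ and $\F$. A function in $\F_k$ has \emph{order} $k$ if it depends on $m_k$. Equation \eqref{fg} reads $m_t=F$ with $F=-D(gm)-fm$.

Let $f,g$ be smooth on a connected open set $\Omega\subset\Rnum^2$. A \emph{local symmetry of order $n$} is a flow $u_\tau=\eta$, where $\eta\in\A_{n-2}$ depends on $D^nu$, such that
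\begin{equation}\label{sym}
D_tK=D_\tau F,\qquad K=\Delta\eta,
\end{equation}
holds by virtue of \eqref{fg}. The function $\eta$ needs to be defined only for $(u,p)\in\Omega$ and for $(m,\ldots,m_{n-2})$ in some open set. We shrink this last set to smaller boxes whenever convenient. In particular $m\neq0$, and any given function in $\F$ can be taken to be either identically zero or nowhere zero.

\begin{thm}\label{thm:main}
If equation \eqref{fg} has a local symmetry of order $n\geq6$, then $f$ and $g$ are given on $\Omega$ by one of the rows of Table~\ref{table}.
\end{thm}

The converse is known. Each nonlinear equation in the table has a hierarchy of symmetries $m_\tau=\mathcal B(\delta H/\delta m)$ of unbounded order, where the functionals $H$ are local in $m$. The Hamiltonian operator is $\mathcal B=\Delta D$ for CH--mCH \cite{Fuc,OR,XQL}, $\mathcal B=\Delta D(4-D^2)$ for DP \cite{DHH,Nov}, and $\mathcal B=\Delta m^{-1}Dm^{-1}\Delta$ for the Novikov equation \cite{HW08}. The left factor $\Delta$ makes $u_\tau$ local. The constant $\gamma$ only changes the frame, and the linear equations admit $u_\tau=D^nu$.

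\begin{cor}
For equation \eqref{fg}, the following are equivalent: it has one local symmetry of order at least six; it has local symmetries of arbitrarily high order; it appears in Table~\ref{table}.
\end{cor}

Sections~\ref{sec:symm}--\ref{sec:class} prove Theorem~\ref{thm:main}. Throughout, $\eta$ is a symmetry of order $n\geq 6$, and the pair $(g,f)$ is not constant.

\subsection{Form of a symmetry}

Put $R=u+p$, $L=u-p$, and
\begin{gather*}
X=p\partial_u+u\partial_p=R\partial_R-L\partial_L,\qquad
\Eop=R\partial_R+L\partial_L,\\
Y=\partial_p=\partial_R-\partial_L,\qquad
Z=[Y,X]=\partial_u=\partial_R+\partial_L .
\end{gather*}
On functions of $(u,p)$ we have $D=X-mY$.

\begin{lem}\label{lem:form}
We have $K\in\F$. After subtracting a multiple of the translation symmetry $p$, we have $\eta=\varepsilon u+\eta_0$ with $\varepsilon$ constant and $\eta_0\in\F$.
\end{lem}

\begin{proof}
The variables $u_t,p_t$ are not constrained by \eqref{fg}, and they enter \eqref{sym} only through $K_uu_t+K_pp_t$. Hence $K\in\F$. Since $\partial_RD=(D+1)\partial_R$ and $\partial_LD=(D-1)\partial_L$, we get $D(D+2)\eta_R=0$ and $D(D-2)\eta_L=0$. These operators raise the differential order of any non-constant function, so $\eta_R$ and $\eta_L$ are constant.
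\end{proof}

Let $\nabla=D_t+gD$ be the derivative along characteristics, regarded as a derivation $\F\to\A$. Equation \eqref{sym} becomes
\begin{equation}\label{det}
\nabla K+(Dg+f)K+D(mD_\tau g)+mD_\tau f=0,
\end{equation}
where $D_\tau g=\eta Zg+(D\eta)Yg$, and likewise for $f$.

\subsection{Derivative along characteristics}

Define
\[
a=Xg+f,\qquad b=Yg,\qquad E=Ya-Xb=g_u+f_p,\qquad W=\spn_\Rnum(a,b,f).
\]
We call $\dim W$ the \emph{rank} of the pair $(g,f)$. Introduce
\[
z=z_0=1/m,\qquad \Dz=zD,\qquad z_k=\Dz^kz,\qquad \partial_k=\partial/\partial z_k .
\]
Then $\F_k$ consists of the functions of $z,\ldots,z_k$, and $\Dz=zX-Y$ on functions of $(u,p)$. From \eqref{fg} we get $\nabla z=az-b$ and $(\nabla-f)\Dz=\Dz\nabla$. Therefore
\begin{equation}\label{zk}
\nabla z_k=\Dz^k(az-b)+\sum_{i=0}^{k-1}\Dz^i(fz_{k-i}).
\end{equation}
Thus, for each $(u,p)$, $\nabla$ is a polynomial vector field in $z,\ldots,z_k$. Induction on $k\geq1$ gives $\partial_k\nabla z_k=a+kf$ and
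\[
\partial_{k-1}\nabla z_k=\omega_k:=E+\Dz\big((k+1)a+\tbinom k2 f\big)\in\A_0 .
\]
Hence, for $h\in\F_k$,
\begin{equation}\label{comm}
\begin{aligned}
\partial_k\nabla h&=(\nabla+a+kf)\partial_kh,\\
\partial_{k-1}\nabla h&=(\nabla+a+(k-1)f)\partial_{k-1}h+\omega_k\partial_kh .
\end{aligned}
\end{equation}

The first two integrability conditions are derived in the Appendix.

\begin{lem}\label{lem:first}
There are functions $c,\vartheta\in\F$, determined by $K$ alone, such that
\begin{equation}\label{C01}
\nabla c=f,\qquad (\nabla-f)\vartheta=\Dz a .
\end{equation}
\end{lem}

\section{Polynomial form of the nonlinearities}\label{sec:poly}

\subsection{Reduction to polynomials}

We now fix the symmetry and read \eqref{det} as a linear system for $f$ and $g$.

\begin{prop}\label{prop:poly}
The functions $f$ and $g$ are polynomials.
\end{prop}

\begin{proof}
Let $M_j$ be the real span of all words in $X,Y,\Eop$ of length at most $j$ applied to $g$, and of length at most $j-1$ applied to $f$. Put $M=\bigcup M_j$ and $\gr M=\bigoplus M_j/M_{j-1}$. On $\gr M$, the operators $X,Y,\Eop$ have degree $1$, and $Z=[Y,X]$ has degree $2$. Both $\Eop$ and $Z$ are central there, because $[\Eop,X]=[Z,Y]=0$ and $[Z,X]=[Y,\Eop]=Y$.

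Let $\bar g$ be the class of $g$ in degree $0$, and $\bar f,\bar a,\bar b$ the classes of $f,a,b$ in degree $1$. Let $N$ be the module generated by $\bar g,\bar f$ under $X,Y$, and let $N'\subset N$ be generated by $\bar a,\bar b$. We first show that $\dim N<\infty$.

For fixed $z,z_1,\ldots$, all terms of \eqref{det} other than $\nabla K$ lie in $M_3$, by Lemma~\ref{lem:form}. Dividing by $\partial_nK$, we obtain
\begin{equation}\label{rel}
\nabla z_n+\sum_{j<n}c_j\nabla z_j\in M_3,\qquad c_j\in\F .
\end{equation}
By \eqref{zk}, $\nabla z_k$ lies in $M_{k+1}$ and has class $(zX-Y)^k(z\bar a-\bar b)$. This class does not involve $z_1$, so $\partial_1\nabla z_k\in M_k$. The class of $\partial_1\nabla z_n$ in degree $n$ is $(zX-Y)^{n-1}\bar f$, which comes from the term $i=n-1$, plus an element of $N'$. Therefore \eqref{rel} in degree $n+1$, and its $z_1$-derivative in degree $n$, give
\[
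(zX-Y)^n(z\bar a-\bar b)=0,\qquad (zX-Y)^{n-1}\bar f\in N'
\]
for all $z$ in an interval.

The quotient $N/ZN$ is a finitely generated module over the commutative ring $\Rnum[X,Y]$. Complexify it and localize at a point $(X,Y)\neq(0,0)$. There $zX-Y$ is invertible for all but at most one $z$. We get $\bar a=\bar b=0$, then $\bar f=0$, then $X\bar g=Y\bar g=0$, and so $\bar g=0$. Thus $N/ZN$ is supported at the origin and is finite-dimensional. Since $N$ is graded, it is finitely generated over $\Rnum[Z]$. On the finite-dimensional space $N\otimes\Rnum(Z)$, the commutator $[Y,X]$ has trace zero and equals the scalar $Z$. So this space is zero, and $\dim N<\infty$.

Put $H=\Eop-X=2L\partial_L$. Since $XN\subset N$, we have $\gr M=\Rnum[\Eop]N=\Rnum[H]N$. Hence $M$ is finitely generated over $\Rnum[H]$. The operators $X$ and $\partial_R=\frac12(Z+Y)$ preserve $M$ and commute with $H$. On a finite-dimensional space, the relation $[\partial_R,X]=\partial_R$ makes all positive powers of $\partial_R$ traceless, so $\partial_R$ is nilpotent. This applies to $M\otimes\Rnum(H)$ and to the torsion submodule of $M$. Hence $\partial_R$ is nilpotent on $M$. The same argument with $\Eop+X$ applies to $\partial_L$. As $\Omega$ is connected, $f$ and $g$ are polynomials.
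\end{proof}

\subsection{Leading terms}

Write $g=\sum g_{ij}R^iL^j$ and $f=\sum f_{ij}R^iL^j$. A \emph{corner} is an index $(i,j)$ that is maximal, in the componentwise order, among those with $(g_{ij},f_{ij})\neq(0,0)$. Corners are restricted because the flow $m_\tau=\Delta\eta_0$ conserves the densities $e^{\pm x}m$.

\begin{lem}\label{lem:corner}
We have $\varepsilon=0$. At any corner with $k=i-j\neq0$, we have $|k|\leq2$ and $g_{ij}\neq0$, and the ratio $\lambda=f_{ij}/g_{ij}$ satisfies $\lambda\operatorname{sgn}k\geq1$.
\end{lem}

\begin{proof}
Take any corner, and put $k=i-j$, $\varepsilon'=(i+j)\varepsilon$, $K_0=\Delta\eta_0$, and
\[
V[h]=-D(g_{ij}e^{kx}h)-f_{ij}e^{kx}h .
\]
The operator $X$ multiplies $R^iL^j$ by $k$, whereas terms containing $Y$ or $Z$ do not contribute to a corner. So the coefficient of $R^iL^j$ in \eqref{det} states that the derivative of $K_0$ along the flow $m_t=V[m]$ equals $V[K_0+\varepsilon'm]$.

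Call a pair of numbers $(l,\mu)$ \emph{exact} if $e^{lx}(K_0-\mu m)$ is the total derivative of a function of $x,m,m_1,\ldots$. The Euler operator then gives
\begin{equation}\label{euler}
\sum_{r=0}^n(-D-l)^r\frac{\partial K_0}{\partial m_r}=\mu .
\end{equation}
In particular, $l$ determines $\mu$. The pairs $(\pm1,0)$ are exact. If $(l,\mu)$ is exact, then differentiating along $m_t=V[m]$ and integrating by parts shows that
\[
(lg_{ij}-f_{ij})\,e^{(l+k)x}\big(K_0-(\mu-\varepsilon')m\big)
\]
is a total derivative. So $(l+k,\mu-\varepsilon')$ is exact unless $lg_{ij}=f_{ij}$.

If $k=0$, this step applies to at least one of $l=\pm1$, and it gives $\varepsilon'=0$. If $k\neq0$, the step cannot be repeated indefinitely, since the left side of \eqref{euler} has degree $n$ in $l$ while $\mu$ is affine in $l$ along the progression. Thus the two progressions starting at $l=\pm1$ must both reach a root of $lg_{ij}=f_{ij}$. Hence $g_{ij}\neq0$ and
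\[
\lambda=1+r_1k=-1+r_2k
\]
with integers $r_1,r_2\geq0$. This gives the bounds on $k$ and $\lambda$. Uniqueness of $\mu$ at $l=\lambda$ gives $r_1\varepsilon'=r_2\varepsilon'$, so again $\varepsilon'=0$. Finally, $i+j\geq1$ because the pair is not constant.
\end{proof}

Now $\eta\in\F$. Let $\V$ be the linear space of all polynomial pairs $(g,f)$ that satisfy \eqref{det} with this $\eta$. It contains $(1,0)$. Since $\partial_R\partial_L$ commutes with $X,Y,Z$,
\begin{equation}\label{box}
\partial_R\partial_L\V\subset\V .
\end{equation}
Lemmas~\ref{lem:first} and~\ref{lem:corner} apply to every non-constant pair in $\V$, with the same functions $c,\vartheta$.

\begin{lem}\label{lem:mixed}
Suppose $(g,f)\in\V$ has degree $2$, with $g_{02}=f_{02}=0$ and $f_{11}\neq0$. Then its quadratic part belongs to $\V$, and $|f_{11}|\leq|g_{11}|$.
\end{lem}

\begin{proof}
By \eqref{box}, $(0,1)\in\V$. This says that $K$ is homogeneous of degree one in $m,m_1,\ldots$. So is $\eta$, since $\Delta$ is injective on $\F$. Applying the scaling generator $\Eop+\sum m_j\partial_{m_j}$ to \eqref{det} then gives $\Eop\V\subset\V$. Hence we may replace $(g,f)$ by its quadratic part.

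Put $A=e^{-x}R$, so that $m=-e^xA_x$. The field $e^{-x}\partial_L$ commutes with $D$ and $D_\tau$, and it annihilates $A$ and $\F$. Applying it to \eqref{sym} shows that $m_\tau=K$ commutes with $m_t=-D(g_{11}Am)-f_{11}Am$. These two flows are induced by the local flows
\[
A_\tau=e^{-x}(1+D)\eta,\qquad A_t=-g_{11}AA_x-\tfrac12(g_{11}+f_{11})A^2 .
\]
The commutator of the latter flows is annihilated by $D$, so it is constant. It also lies in $e^{-2x}\A$, so it is zero.

Consequently, $D_t$ maps conserved densities of the $\tau$-flow to conserved densities. One such density is $e^{2x}A$, and modulo total derivatives
\[
D_t(e^{2x}A^j)\equiv j\Big(\frac{2g_{11}}{j+1}-\frac{g_{11}+f_{11}}2\Big)e^{2x}A^{j+1}.
\]
The densities $e^{2x}A^j$ cannot all be conserved, because the Euler operator applied to $A^{j-1}e^{2x}A_\tau$ gives $A^{j-1}$ times a polynomial of degree $n$ in $j$. So the bracket vanishes for some $j\geq1$, which gives $f_{11}=\frac{3-j}{j+1}g_{11}$.
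\end{proof}

\section{Reduction to rank one}\label{sec:rank}

\subsection{Bounds on differential order}

The functions in \eqref{C01} could have any order. We now isolate the obstruction to bounding their orders.

Call a pair $(g,f)$ \emph{exceptional} if some function $\theta(z)$ on an interval satisfies
\begin{equation}\label{exc}
(az-b)\theta'-f\theta=E+\Dz\psi,\qquad \psi=\nu_1a+\nu_2f-\chi ,
\end{equation}
where $\nu_1\geq2$ and $\nu_2\geq0$ are constants, $\chi\in\spn(a,b)$, and $\chi=0$ if $a,b$ are linearly independent. Otherwise call the pair \emph{regular}.

\begin{prop}\label{prop:order}
Let $(g,f)$ be regular, and let $h\in\F$ and $w\in W$.
\begin{itemize}
\item[(i)] If $\nabla h=w$, then $h\in\F_0$.
\item[(ii)] If $\nabla h-wh\in\A_k$ with $k\geq0$, then $h=q(z)z_{k+1}+\tilde h$ with $\tilde h\in\F_k$.
\end{itemize}
\end{prop}

\begin{proof}
A \emph{semi-invariant} is a non-vanishing $q\in\F$ with $\nabla q=wq$ for some $w\in W$. A \emph{solution of level $k\geq1$} is a function $\theta\in\F_{k-1}$ with $(\nabla-f)\theta=\omega_k$. Both may be defined on any open set. By \eqref{comm}, if $y-z_k\in\F_{k-1}$, then
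\begin{equation}\label{step}
\nabla y=(a+kf)y+\Phi
\quad\Longrightarrow\quad
(\nabla-f)(-\partial_{k-1}y)=\omega_k-\partial_{k-1}\Phi .
\end{equation}

\emph{Step 1. A semi-invariant $q$ of order $k\geq1$ yields a solution of level at most $k$.}
Take $k\geq 1$ minimal, and put $v=q/\partial_kq$. By \eqref{comm}, $\nabla v=(a+kf)v$ and $\nabla\partial_kv=0$. There are three cases.

If $\partial_k^2v\neq0$, a level set of $\partial_kv$ is a graph $y=0$, with $y-z_k\in\F_{k-1}$, to which $\nabla$ is tangent. The function $\nabla y$ is affine in $z_k$ with slope $a+kf$, and it vanishes on this graph. So \eqref{step} applies with $\Phi=0$.

If $\partial_k^2v=0$ and $\partial_kv\neq0$, then \eqref{step} applies to $y=v/\partial_kv$ with $\Phi=0$.

If $\partial_kv=0$, then $v=v(z)$ by minimality, and \eqref{step} applies to $y=v\ln|q|$ with $\Phi=wv$. This suffices unless $k=1$ and $v'\neq0$. In that event, $(az-b)v'=(a+f)v$ shows that $W$ is spanned by $az-b$ for each $z$, and \eqref{step} shows that $\omega_1\in W$ for each $z$. Then $(\nabla-f)\theta=\omega_1$ is a scalar linear ODE for $\theta(z)$, or is trivial if $W=0$. So it has a solution.

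\emph{Step 2. A function $h$ of order $k\geq2$ with $\nabla h-wh\in\A_{k-2}$ yields a solution of level at most $k$.}
By \eqref{comm}, $q=\partial_kh$ is a semi-invariant. If $q$ has positive order, use Step~1. Otherwise apply \eqref{step} to $y=h/q$, for which $\Phi\in\A_{k-2}$.

\emph{Step 3. A regular pair has no solution of any level.}
Suppose $\theta$ is a solution of minimal order, and let $k$ be its level. Since $\omega_k\in\A_0$, Step~2 shows that $\theta\in\F_1$. The function $q=\partial_1\theta$ satisfies $\nabla q=-aq$, and by Step~1 it depends only on $z$. So $\theta=q(z)z_1+\tilde\theta(z)$. Put $\chi=q\,(az-b)$. Then $\partial_0\chi=\nabla q+aq=0$. Thus $\chi$ is a fixed element of $\spn(a,b)$, and $a,b$ are dependent if $q\neq0$. As $(\nabla-f)(qz_1)=\Dz\chi$, the function $\tilde\theta$ solves \eqref{exc} with $\nu_1=k+1$ and $\nu_2=\binom k2$. This contradicts regularity.

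By Steps~1 and~3, all semi-invariants lie in $\F_0$. Applied to $e^h$, this gives (i). In (ii), Steps~2 and~3 give $h\in\F_{k+1}$, and then $\partial_{k+1}h$ is a semi-invariant or zero.
\end{proof}

\subsection{Tests for regularity}

In this subsection, pairs are polynomial. If a pair has rank one and $g$ is not constant, then $Xg=\alpha w$, $Yg=-2\beta w$, $f=\kappa w$ for a function $w$ and constants with $(\alpha,\beta)\neq(0,0)$. So $(2\beta X+\alpha Y)g=0$, which gives
\begin{equation}\label{rank1}
g=G(I),\qquad f=\kappa w,\qquad w=pG'(I),\qquad I=\alpha u+\beta(u^2-p^2)
\end{equation}
with $G$ a non-constant polynomial.

\begin{lem}\label{lem:rank1}
The pair \eqref{rank1} is regular unless $\beta=\alpha+\kappa=0$. This last case does not occur in $\V$.
\end{lem}

\begin{proof}
The left side of \eqref{exc} is odd in $p$ and the right side is even, so both vanish. The coefficient of $z$ gives $X\psi=0$. Polynomials annihilated by $X$ are polynomials in $RL$, which are even in $p$. Hence $\psi=0$ and $E=0$. At $p=0$ we have $E=(2\beta u+\alpha+\kappa)G'(\alpha u+\beta u^2)$, so $\beta=\alpha+\kappa=0$.

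In that case $g=g(u)$ and $f=-Xg$. The corner $(\deg g,0)$ then has $\lambda=-\deg g$, which Lemma~\ref{lem:corner} excludes.
\end{proof}

\begin{lem}\label{lem:rank2}
If the rank is at least $2$, any solution $\theta$ of \eqref{exc} is a polynomial. If also $f\neq2a$, then $\theta=\theta_1z+\theta_0$ with
\begin{equation}\label{lin}
X(\psi-\theta_1g)=0,\qquad E+\theta_0f=Y(\psi-\theta_1g).
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{exc} twice gives $(az-b)\theta'''+(2a-f)\theta''=0$. If $\theta'''\neq0$ on an interval, then $2a-f$ spans $W$, which is impossible. Hence $\theta'''=0$, and $\theta''=0$ when $f\neq2a$. Equations \eqref{lin} are the coefficients of $z$ and $1$ in \eqref{exc}.
\end{proof}

Some exceptional pairs will be excluded by a scaling limit.

\begin{lem}\label{lem:limit}
Let $\deg g=d\geq1$ and $\deg f<d$. Let $g^{(d)}$ and $f^{(d-1)}$ be the homogeneous parts of the indicated degrees. Suppose that $(g^{(d)},0)$ is regular, with derivation $\nabla_0$. If $\nabla c=f$ has a solution in $\F$, then so does $\nabla_0c=f^{(d-1)}$.
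\end{lem}

\begin{proof}
Let $c\in\F_k$, and let $\nabla_\delta$ belong to the pair $(g_\delta,f_\delta)=\delta^d(g,f)(u/\delta,p/\delta)$. Consider the vector fields $\nabla_\delta+\delta^{-1}f_\delta\,\partial_y$, one for each $(u,p)$, on the space $\Rnum^{k+2}$ of $(z,\ldots,z_k,y)$. They are polynomial in these variables and in $\delta$.

For $\delta>0$ they annihilate $y-\delta^{-1}c(m/\delta,\ldots,m_k/\delta)$ on an open set. Hence every determinant formed from $k+2$ of these fields and their iterated brackets vanishes identically, including at $\delta=0$. So the Lie algebra generated at $\delta=0$ has rank at most $k+1$ everywhere.

By Proposition~\ref{prop:order}(i) and $\nabla_0z\neq0$, the fields $\nabla_0$ have no common non-constant local first integral. By the Frobenius theorem, the projection of this Lie algebra to $(z,\ldots,z_k)$ therefore has rank $k+1$ on an open set. There the integral manifolds are graphs $y=c_0(z,\ldots,z_k)$, and $\nabla_0c_0=f^{(d-1)}$.
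\end{proof}

\subsection{An auxiliary equation}

\begin{prop}\label{prop:aux}
Every non-constant pair in $\V$ has non-constant $g$, and $\V$ contains a non-constant regular pair.
\end{prop}

\begin{proof}
Apply $\partial_R\partial_L$ repeatedly to a non-constant pair in $\V$, and let $(g,f)$ be the last non-constant pair obtained. Its monomials are of the form $RL$, $R^i$, $L^j$. By Lemma~\ref{lem:corner}, its degree $d$ is $1$ or $2$. We treat two cases. In both, $g$ turns out to be non-constant, which proves the first assertion. Pairs of rank one are then regular by Lemma~\ref{lem:rank1}, so regularity has to be checked only when the rank is at least $2$.

\emph{Case 1: $R^d$ or $L^d$ occurs.}
The reflection $x\to-x$ exchanges $R$ and $L$ and preserves regularity, so we may assume that $R^d$ occurs. By Lemma~\ref{lem:corner}, after rescaling the pair,
\[
g_{d0}=1,\qquad f_{d0}=\lambda,\qquad f_{0d}=-\lambda'g_{0d},\qquad \lambda,\lambda'\geq1 .
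\]
The coefficient of $R^d$ in $a$ is $d+\lambda$, so $f\neq2a$. Suppose the pair is exceptional. By \eqref{lin}, $\psi-\theta_1g=\rho RL+\text{const}$, where $\rho=0$ if $d=1$. Comparing coefficients of $R^d$ in the second equation \eqref{lin} gives $\theta_0=0$. Thus $E=\rho(L-R)$. The part of degree $d-1$ of this identity, evaluated at $R=L=1$, gives
\begin{equation}\label{sum}
1+\lambda+g_{11}+(1+\lambda')g_{0d}=0 .
\end{equation}

If $a,b$ were dependent, then $b=0$, since $\deg b<\deg a$. We would have $g=g(u)$, so $g_{0d}=1$ and $g_{11}\geq0$, contradicting \eqref{sum}. Hence $\chi=0$. The coefficients of $R^d$ and $L^d$ in $\psi-\theta_1g$ now give
\[
\theta_1=\nu_1(d+\lambda)+\nu_2\lambda>\nu_1+\nu_2,\qquad
\big(\nu_1(d+\lambda')+\nu_2\lambda'+\theta_1\big)g_{0d}=0 .
\]
So $g_{0d}=f_{0d}=0$. By \eqref{sum}, $g_{11}\neq0$ and $d=2$. The coefficient of $RL$ in $\psi-\theta_1g$ gives $\rho=(\nu_1+\nu_2)f_{11}-\theta_1g_{11}$, while the coefficient of $L$ in $E$ gives $\rho=g_{11}+f_{11}$. Therefore
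\[
(\nu_1+\nu_2-1)f_{11}=(1+\theta_1)g_{11}.
\]
This implies $|f_{11}|>|g_{11}|$, contradicting Lemma~\ref{lem:mixed}.

\emph{Case 2: $d=2$, and $RL$ is the only quadratic monomial.}
By Lemma~\ref{lem:mixed}, $g_{11}\neq0$, and we take $g_{11}=1$.

If $f_{11}\neq0$, replace the pair by $(RL,f_{11}RL)\in\V$. This pair has $a=f$ and rank $2$. Equations \eqref{lin} would make $E+\theta_0f$ a multiple of $L-R$. Since $E=L+R+f_{11}(L-R)$, this is impossible, and the pair is regular.

If $f_{11}=0$, apply Lemma~\ref{lem:limit} to the first equation \eqref{C01}. The limit pair $(RL,0)$ is regular by Lemma~\ref{lem:rank1}. It has $\nabla_0z=R-L$ and $\nabla_0z_1=z(R+L)-2$. By Proposition~\ref{prop:order}(ii), the solution of $\nabla_0c=f^{(1)}$ has the form $q(z)z_1+\tilde c(z)$, so
\[
f^{(1)}=q\,\big(z(R+L)-2\big)+(q'z_1+\tilde c')(R-L).
\]
Setting $R=L=0$ gives $q=0$. Hence $Zf=0$.

Now suppose that $(g,f)$ is exceptional. By Lemma~\ref{lem:rank2}, $\theta$ is a polynomial, so we may put $z=0$ in \eqref{exc}:
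\[
-\theta'(0)b-\theta(0)f=E-Y\psi .
\]
Apply $Z$ to this identity. We have $Zb=Zf=0$ and $ZE=2$, while $ZY\psi=0$ because $a,b,f$ are affine. This is a contradiction.
\end{proof}

We can now return to the original equation.

\begin{prop}\label{prop:rank}
Every non-constant pair in $\V$ has rank one. It is therefore a regular pair of the form \eqref{rank1}, with $(\beta,\alpha+\kappa)\neq(0,0)$.
\end{prop}

\begin{proof}
Applying Proposition~\ref{prop:order} to \eqref{C01} for a regular pair in $\V$, we get $c=c(z)$ and $\vartheta=q(z)z_1+\tilde\vartheta(z)$. The same functions satisfy \eqref{C01} for the given pair. If $f\neq0$, then $(az-b)c'=f$ shows that the rank is one.

Suppose that $f=0$ and that $a,b$ are independent. The coefficient of $z_1$ in $\nabla\vartheta=\Dz a$ gives $(az-b)q'+aq=0$, so $q=0$. Then $(az-b)\tilde\vartheta'=zXa-Ya$, and differentiating twice shows that $\tilde\vartheta'$ is a constant $k$. Thus $a-kg=Xg-kg$ is annihilated by $X$ and $Y$, and so it is constant. Every non-constant monomial $R^iL^j$ of $g$ then has $i-j=k$, and $k\neq0$ because $a\neq0$. A corner has $\lambda=0$, contradicting Lemma~\ref{lem:corner}.

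The last assertion follows from Proposition~\ref{prop:aux} and Lemma~\ref{lem:rank1}.
\end{proof}

\section{Classification of the rank-one equations}\label{sec:class}

\subsection{Reciprocal variables}

For the pair \eqref{rank1} we have $\nabla z=((\alpha+\kappa)z+2\beta)w$. Let a dot denote $d/d\varphi$, and define $\varphi,\sigma,\xi\in\F_0$ by
\[
\dot z=(\alpha+\kappa)z+2\beta\neq0,\qquad \sigma=e^{-\kappa\varphi},\qquad \xi=z\sigma .
\]
Then $\nabla\varphi=w$, and $\Dop=\xi D=\sigma\Dz$ commutes with $\nabla$. Also $\dot\xi=\alpha\xi+2\beta\sigma$, so both $\xi$ and $\sigma$ solve
\[
\ddot y=s\dot y-dy,\qquad s=\alpha-\kappa,\qquad d=-\alpha\kappa .
\]
We use $\varphi$ and $\varphi_j=\Dop^j\varphi$ as coordinates, and we put
\[
T=\xi X-\sigma Y,\qquad h_0=Tw,\qquad h_1=\dot Tw .
\]
Then
\begin{equation}\label{struct}
\nabla\varphi_1=h_0,\qquad
\nabla\varphi_2=\Dop h_0=T^2w+\varphi_1h_1,\qquad
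\Dop h_1=T\dot Tw+\varphi_1(sh_1-dh_0).
\end{equation}

The polynomial $w$ is odd in $p$. So $Xw$ has the same degree as $w$, while $Yw\neq0$ has lower degree. Since $\dot\xi\sigma-\xi\dot\sigma=\sigma^2\dot z\neq0$, the even functions $h_0,h_1$ are linearly independent for each $\varphi$.

We have $\nabla\varphi_j=\Dop^jw\in\A_{j-1}$ for $j\geq1$. Proposition~\ref{prop:order}(ii) therefore takes the form
\begin{equation}\label{bound}
\nabla h\in\A_k\quad\Longrightarrow\quad h-C\varphi_{k+1}\in\F_k\quad\text{for a constant } C .
\end{equation}
Indeed, a coefficient $C(\varphi)$ would contribute $\dot Cw\varphi_{k+1}$ to $\nabla h$.

Define pseudo-differential operators $U,V,\Pi$ of negative order by
\begin{equation}\label{UV}
\Dop U=\xi V+\dot\xi p,\qquad
\Dop V=\xi U+\dot\xi u-\dot\sigma,\qquad
\Pi=w_uU+w_pV=\sum_{j\geq1}\pi_j\Dop^{-j},
\end{equation}
where products are compositions. The operator $\Pi$ is the linearization of $\nabla\varphi=w$ in the reciprocal variables, and $\pi_1=h_1$. The remaining integrability conditions are derived in the Appendix.

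\begin{lem}\label{lem:second}
There is $\ell\in\F$ such that $\nabla\ell=-\Dop h_1$ and $\Dop(\pi_3+\ell h_1)\in\nabla\F$.
\end{lem}

\subsection{The Novikov equation}

By \eqref{bound}, $\ell=C\varphi_2+\tilde\ell(\varphi,\varphi_1)$. The first condition in Lemma~\ref{lem:second} reads
\[
C(T^2w+\varphi_1h_1)+\tilde\ell_\varphi w+\tilde\ell_{\varphi_1}h_0=-T\dot Tw-\varphi_1(sh_1-dh_0).
\]
Its even and odd parts in $p$ give
\begin{equation}\label{ell}
\ell=-s\varphi_2+\tfrac12d\varphi_1^2+Q(\varphi),\qquad \dot Qw=-T(\dot T-sT)w .
\end{equation}
Since $T(\dot T-sT)=\sigma^2(zX-Y)((\kappa z+2\beta)X+\alpha Y)$, each of the functions
\begin{equation}\label{three}
\kappa X^2w,\qquad (2\beta X^2+\alpha XY-\kappa YX)w,\qquad (2\beta YX+\alpha Y^2)w
\end{equation}
is a constant multiple of $w$.

Suppose $\beta\neq0$, and let $j=\deg G'$. The third function has lower degree than $w$, so it vanishes. Its part of degree $2j$ is a non-zero multiple of
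\[
YX\big(p(u^2-p^2)^j\big)=-2jup(u^2-p^2)^{j-1}.
\]
Hence $j=0$, and $G$ is linear.

Suppose $\beta=0$. We may take $\alpha=1$, so that $w=pG'(u)$. By Lemma~\ref{lem:corner}, $\kappa\neq0$. The first two functions \eqref{three} are
\[
\kappa\big(p(G'+3uG'')+p^3G'''\big),\qquad (1-2\kappa)pG'' .
\]
Hence $G'''=0$. If $G''\neq0$, then $G'$ is a multiple of $u$ and $\kappa=\frac12$. This is the Novikov row of Table~\ref{table}.

\subsection{The CH--mCH and DP equations}

It remains to treat linear $G$. After rescaling $\alpha,\beta,\kappa$, we have
\[
w=p,\qquad f=\kappa p,\qquad g=\alpha u+\beta(u^2-p^2)+\gamma .
\]
Now $h_0=\xi u-\sigma$, $h_1=\dot\xi u-\dot\sigma$, and $\dot Q=s\xi^2-\xi\dot\xi$. From \eqref{struct},
\begin{equation}\label{phi3}
\nabla\varphi_2=\xi^2p+\varphi_1h_1,\qquad
\nabla\varphi_3=3\xi\dot\xi\varphi_1p+(\xi^2-d\varphi_1^2)h_0+(\varphi_2+s\varphi_1^2)h_1 .
\end{equation}
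Iterating \eqref{UV} gives
\[
\Pi=\Dop^{-1}h_1+\Dop^{-1}\xi\Dop^{-1}\dot\xi p+\Dop^{-1}\xi\Dop^{-1}\xi\Dop^{-1}h_1+O(\Dop^{-4}),
\]
and so
\[
\pi_3=\Dop^2h_1-2\Dop(\xi\dot\xi p)+\dot\xi^2\varphi_1p+\xi^2h_1 .
\]

Write $\equiv$ for equality modulo the space $\nabla\F$, which is invariant under $\Dop$. We have $\Dop h_1\equiv0$, $\xi\dot\xi p\equiv0$, $\varphi_1^2h_0\equiv0$, and $\dot B\varphi_1p\equiv-Bh_0$ for any function $B(\varphi)$. Using these relations, and eliminating $\varphi_2h_1$ by \eqref{phi3}, we obtain
\[
\pi_3+\ell h_1\equiv J:=\nu\varphi_1^2h_1+H_0(\varphi)h_0+H_1(\varphi)h_1,
\]
where
\[
\nu=s^2+\tfrac12d,\qquad \dot H_0=-\dot\xi^2-s\xi\dot\xi,\qquad \dot H_1=\xi\dot\xi+s\xi^2 .
\]

By Lemma~\ref{lem:second} and \eqref{bound}, $\Dop J=\nabla(C\varphi_3+\mu)$ for a constant $C$ and some $\mu\in\F_2$. We expand both sides in the independent functions $p,h_0,h_1$. In $\Dop J$, the coefficients of $p$ and $h_0$ do not involve $\varphi_2$, and the coefficient of $h_1$ is
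\[
\varphi_1(2\nu\varphi_2+\nu s\varphi_1^2+S),\qquad S=H_0+\dot H_1+sH_1 .
\]
By \eqref{phi3}, it follows that $\mu_{\varphi_1}$ and $\mu_\varphi+\xi^2\mu_{\varphi_2}$ do not depend on $\varphi_2$, and that
\[
\mu_{\varphi_2}=2\nu\varphi_2+\nu s\varphi_1^2+S-C(\varphi_2/\varphi_1+s\varphi_1).
\]
The condition $\mu_{\varphi_1\varphi_2}=0$ forces $C=0$. The condition on $\mu_\varphi+\xi^2\mu_{\varphi_2}$ then gives $\dot S+2\nu\xi^2=0$. Since $\dot S=\xi(\ddot\xi+2s\dot\xi+s^2\xi)$, this is $3s\xi(\dot\xi+s\xi)=0$, or
\begin{equation}
(\alpha-\kappa)\big((2\alpha-\kappa)z+2\beta\big)=0 .
\end{equation}
Hence either $\kappa=\alpha$, which is the CH--mCH equation, or $\beta=0$ and $\kappa=2\alpha$, which is the DP equation. This completes the proof of Theorem~\ref{thm:main}.

\section{Symmetries that are local only in the momentum}\label{sec:quasi}

Novikov's list \cite{Nov} contains the equation $m_t+((u+u_x)m)_x=0$, whose higher symmetries are local in $m$ but not in $u$. To cover this possibility, call $K\in\F$ a \emph{momentum symmetry} if \eqref{det} and $\Delta\eta=K$ hold for an element $\eta$ of some commutative differential ring extension of $\A$.

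\begin{thm}\label{thm:quasi}
Let $f,g$ be real analytic, and suppose that equation \eqref{fg} has a momentum symmetry of order $n\geq6$. Then either the equation appears in Table~\ref{table}, or $f,g$ depend only on $v=u\pm u_x$ and one of the following holds:
\begin{itemize}
\item[(i)] $f=0$ and $g=\alpha v+\gamma$;
\item[(ii)] $f\pm g$ is a constant $C$, so that \eqref{fg} is obtained by applying $1\mp D$ to the first-order equation $v_t+g(v)(v_x\mp v)+Cv=0$.
\end{itemize}
\end{thm}

\begin{proof}
Put $\zeta_\pm=(1\pm D)\eta$, so that $D\zeta_\pm=\pm(\zeta_\pm-K)$. Equation \eqref{det} implies $A_+\zeta_++A_-\zeta_-\in\A$, where
\[
A_+=(D+1)(mg_R)+mf_R,\qquad A_-=(D-1)(mg_L)+mf_L .
\]
If the pair depends on both $R$ and $L$, then $A_+A_-\not\equiv0$. This relation and its total derivative form a linear system for $\zeta_\pm$, with determinant $A_+A_-(D\ln|A_-/A_+|-2)$. The determinant is not identically zero, because no function in $\A$ has total derivative $2$. So Cramer's rule gives a local symmetry on an open set. Theorem~\ref{thm:main} and analyticity then put the equation in Table~\ref{table}.

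Otherwise, after a reflection, we may assume that the pair is a non-constant function of $R$ alone. Then \eqref{det} involves $\eta$ only through $R_\tau=\zeta_+$, and it shows that $\zeta_+$ is local on an open set. As in Lemma~\ref{lem:form}, $\zeta_+=\varepsilon R+\zeta_0$ with $\zeta_0\in\F$. The proofs of Lemma~\ref{lem:first} and Proposition~\ref{prop:poly} apply unchanged, so the pair is polynomial, of some degree $d\geq1$. In the proof of Lemma~\ref{lem:corner}, we now have $K_0=(1-D)\zeta_0$, and the progression starting at $l=-1$ is still available. It gives $g_{d0}\neq0$ and $\lambda=-1+rd$ with an integer $r\geq0$. The rank is at least $2$, since $Xg=Rg'$ and $Yg=g'$.

Suppose $\lambda\neq0$. The pair cannot be regular, since Proposition~\ref{prop:order}(i) would give $(az-b)c'=f\neq0$, and hence rank one. Also $f\neq2a$, since $\lambda\neq-2d$. So \eqref{lin} holds, and it gives $(f+g)'+\theta_0f=0$. Comparing degrees, we get $\theta_0=0$, which is case (ii).

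Suppose $\lambda=0$. Then $d=1$, $f$ is constant, and we may take $g=R+\gamma$. The pair $(R,0)$ is regular, because \eqref{lin} would give $1=0$. If $f\neq0$, Lemma~\ref{lem:limit} and Proposition~\ref{prop:order}(ii) give $c=q(z)z_1+\tilde c(z)$ with $\nabla_0c=f$. The coefficient of $z_1$ gives $(Rz-1)q'+Rq=0$, so $q=0$. Then $(Rz-1)\tilde c'=f$, which is impossible. Hence $f=0$, which is case (i).
\end{proof}

\section{Conclusions}\label{sec:concl}

All equations in the $fg$-family have multi-peakon solutions, but only those in Table~\ref{table} have a hierarchy of local symmetries. In this sense the family contains no new integrable equation, which answers the question raised in Ref.~\cite{AR}.

In particular, taking $\Omega=\{u>|u_x|\}$, we see that the generalized CH and mCH equations of Ref.~\cite{AR},
\begin{gather*}
m_t+u_x(u^2-u_x^2)^{k-1}m+\big(u(u^2-u_x^2)^{k-1}m\big)_x=0,\\
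m_t+\big((u^2-u_x^2)^km\big)_x=0,
\end{gather*}
are non-integrable for every real $k>1$, although they are Hamiltonian. Likewise, the only integrable multi-peakon equations in the power-law families of Refs.~\cite{ASF,HM} are the CH, DP, mCH and Novikov equations.

Our results leave three questions open:
\begin{itemize}
\item whether the order six in Theorem~\ref{thm:main} can be lowered to three;
\item how the list changes when symmetries depend explicitly on $t,x$, or contain more general nonlocal terms;
\item which equations in the family have conservation laws of arbitrarily high order.
\end{itemize}

\appendix
\section{Tools from the symmetry approach}

For $h\in\A$, its linearization with respect to $m$ is the formal pseudo-differential operator
\[
h_*=h_u\Delta^{-1}+h_pD\Delta^{-1}+\sum_jh_{m_j}D^j .
\]
We have $(Dh)_*=Dh_*$, and
\[
F_*=-gD-P,\qquad P=P_0+O(D^{-1}),\qquad P_0=a-2mb .
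\]
For $h\in\F$, symmetry of second derivatives gives $(D_th)_*=D_t(h_*)+h_*F_*$, where $D_t$ acts on the coefficients of $h_*$. In the same way, $(D_\tau F)_*=D_\tau(F_*)+F_*K_*$. Linearizing \eqref{sym}, we therefore get
\begin{equation}\label{formal}
[\nabla+P,K_*]=D_\tau(F_*)=O(D).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:first}}

Write $K_*=K_n(D^n+qD^{n-1}+\cdots)$. The coefficients of $D^n$ and $D^{n-1}$ in \eqref{formal} give
\[
\nabla K_n=nK_nDg,\qquad (\nabla+Dg)q=\tbinom n2D^2g+nDP_0 .
\]
Put $r=|K_n|^{-1/n}$. Then $\nabla\ln r=-Dg$, while $\nabla\ln|z|=a-mb=Dg+f$. So $c=\ln|rz|$ satisfies $\nabla c=f$.

Next, $P_0=2\nabla\ln|z|-a$. For $h\in\F$ we have $(\nabla+Dg)Dh=D\nabla h$ and $(\nabla-f)(zh)=z(\nabla+Dg)h$. Hence
\[
\vartheta=-\frac zn\Big(q+\tbinom n2D\ln r-2nD\ln|z|\Big)
\]
satisfies $(\nabla-f)\vartheta=\Dz a$. \qed

\subsection{Proof of Lemma~\ref{lem:second}}

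The pair is regular and $\nabla z\neq0$, so the kernel of $\nabla$ consists of constants. In particular $c-\kappa\varphi$ is constant, and after rescaling $\eta$ we have $K_n=\xi^n$. From now on put $r=1/\xi$, so that $D_tr=-D(gr)$.

Let $\Lambda=\Dop+\cdots$ be the $n$th root of $K_*$. Its coefficients lie in $\F$. The leading term of $[\nabla+P,\Lambda^n]$ is that of $n\Lambda^{n-1}[\nabla+P,\Lambda]$. So \eqref{formal} and $n\geq6$ give
\begin{equation}\label{root}
[\nabla+P,\Lambda]=O(\Dop^{2-n})=O(\Dop^{-4}).
\end{equation}

We now conjugate this relation into the reciprocal variables. Put
\[
N=D^{-1}r_*,\qquad \hat h=h_*-(\Dop h)N,\qquad \Gamma=\hat\varphi .
\]
The map $h\mapsto\hat h$ obeys the chain rule. It also satisfies $\widehat{\Dop h}=\Dop\hat h$, because $(\Dop h)_*=\Dop h_*-(\Dop h)\,r^{-1}r_*$. The operator $\Gamma$ has order zero, coefficients in $\F$, and leading coefficient $d\varphi/dm\neq0$, so it is invertible. Applying the map to $\Dop u=\xi p$ and $\Dop p=\xi u-\sigma$ shows that the operators in \eqref{UV} are
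\[
U=\hat u\Gamma^{-1},\qquad V=\hat p\Gamma^{-1},\qquad \Pi=\hat w\Gamma^{-1}.
\]

For an operator $B$ with coefficients in $\F$, write
\[
B^\bullet=[\nabla,B]-BP=D_t(B)+BF_*+gDB .
\]
For $h\in\F$ we have $(hB)^\bullet=(\nabla h)B+hB^\bullet$ and $(h_*)^\bullet=(\nabla h)_*-(Dh)g_*$. Also $N^\bullet=-(gr)_*+gr_*=-rg_*$. Hence
\[
\Gamma^\bullet=w_*-(D\varphi)g_*-(\Dop w)N+\varphi_1rg_*=\hat w ,
\]
which says that $\Gamma(\nabla+P)\Gamma^{-1}=\nabla-\Pi$.

Write $\Gamma\Lambda\Gamma^{-1}=\Dop+\sum_{j\geq0}\ell_j\Dop^{-j}$, with $\ell_j\in\F$. By \eqref{root}, its commutator with $\nabla-\Pi$ is $O(\Dop^{-4})$. The coefficient of $\Dop^0$ gives $\nabla\ell_0=0$, so $\ell_0$ is constant. The coefficients of $\Dop^{-1}$ and $\Dop^{-3}$ then give
\[
\nabla\ell_1=-\Dop\pi_1,\qquad
\nabla\ell_3=-\Dop\pi_3+\ell_1\Dop\pi_1-\pi_1\Dop\ell_1 .
\]
Thus $\nabla(\ell_3+\ell_1^2)=-\Dop(\pi_3+\ell_1\pi_1)$, and the lemma holds with $\ell=\ell_1$. \qed

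\end{document}
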